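# Stability of All Overcompressive Viscous Shocks for the Rotationally Invariant Cubic System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every overcompressive viscous shock profile of the system $u_t+(|u|^2u)_x=\mu u_{xx}$, $u\in\mathbb R^n$, is spectrally and time-asymptotically stable. No condition is imposed on the ratio of the end states or on the shape of the profile. Freistühler and Liu proved stability for a part of this family in 1993, and for the strongly curved profiles only numerical evidence was available. The proof is a weighted energy estimate with two weight functions. The first comes from a Riccati equation, and the second is built differently for monotone and for overshooting profiles. As an application, weak overcompressive shear shocks of every shape are stable in isotropic viscoelasticity.

## 1. Introduction

Consider the rotationally invariant system of viscous conservation laws
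$$
u_t+(|u|^2u)_x=\mu u_{xx},\qquad (t,x)\in\mathbb R_+\times\mathbb R, \tag{1.1}
$$
where $u\in\mathbb R^n$, $n\ge2$ and $\mu>0$, with initial data
$$
u(0,x)=u_0(x)\to u_\pm\qquad\text{as }x\to\pm\infty. \tag{1.2}
$$
For $n=2$, (1.1) is the Cohen–Kulsrud–Burgers equation. It governs weakly nonlinear transverse waves near a rotationally symmetric state, both in magnetohydrodynamics (MHD) and in isotropic elasticity [5, 7].

**Overcompressive Shocks for the Inviscid Model.** The characteristic speeds are $3|u|^2$ and $|u|^2$. A shock of speed $s$ is *overcompressive* if all characteristics enter it, that is, $3|u_+|^2<s<|u_-|^2$. Such shocks model intermediate shocks of MHD. By the Rankine–Hugoniot condition, they are exactly those with
$$
u_+=-ku_-\neq0,\qquad s=(1-k+k^2)|u_-|^2,\qquad 0<k<\tfrac12 .
$$
After a rotation and a scaling we have $\mu=1$ and $u_-=e_1$. Put $q:=k(1-k)\in(0,\frac14)$, so that $s=1-q$. A viscous profile $U(x-st)$ solves
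$$
U'=(|U|^2-s)U-qe_1,\qquad U(-\infty)=e_1,\quad U(+\infty)=-ke_1. \tag{1.3}
$$
The left state is a source and the right state is a sink. Hence the profiles form an $n$-dimensional manifold $\mathcal U$, parametrized by $U(0)$. It contains a straight profile, and it extends up to broken orbits through the saddle $(k-1)e_1$.

**Previous Stability Results for the Viscous Model.** Freistühler and Liu [8] proved that certain profiles of (1.3) are nonlinearly stable. Zumbrun and Howard [18, 12] reduced the stability of a general profile to an Evans function condition, and this reduction was extended to physical viscosities in [11, 16]. The condition holds for weak Lax shocks of a simple, genuinely nonlinear family [9, 10, 15]. Since (1.1) is scale invariant, those results say nothing about (1.3), and overcompressive profiles of other systems can be unstable [3, 12].

Brin [4] tested the Evans condition numerically on profiles of (1.1) beyond the reach of analysis. Numerical studies of overcompressive profiles were later made for MHD [1], for viscoelastic shear waves [2], and recently for longitudinal–torsional waves [6]. To our knowledge, the stability of the whole family $\mathcal U$ has remained open.

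**Profiles Far from the Straight One.** There are three difficulties. First, the eigenvectors of the flux Jacobian turn through the angle $\pi$ along every curved profile, so the components are strongly coupled. Second, a profile close to a broken orbit consists of two distant layers whose relative motion is almost neutral, and the estimate can afford no loss in that direction. Third, the shock becomes characteristic as $k\to0$ and as $k\to\frac12$.

We write the integrated perturbation in the frame $(U,e_1)$, whose two vectors solve the linearized equation. A Riccati equation then splits the system into a conservative equation and a convected one. The first carries an exact weight $a$. For the second we construct a weight $ah$, and stability reduces to one pointwise inequality for $h$. Weights on convected fields go back to Goodman [10], and weights for non-convex systems to Kawashima and Matsumura [14]. Piecewise explicit weights fitted to a cubic profile equation, with different choices in different regimes, are used by Huang, Wang and Zhang [13] for a scalar strain.

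*Notations.* $C$ is a positive constant that may depend on the profile, and $\|\cdot\|$ is the norm of $L^2(\mathbb R)$. We write $H^j_\nu:=\{\phi:\cosh(\nu x)\phi\in H^j\}$ and $L^2_\nu:=H^0_\nu$. The relation $\phi\asymp\psi$ means $C^{-1}\psi\le\phi\le C\psi$.

Section 2 describes the profiles and states the results. Section 3 constructs the weights and derives Theorem 2.1 from a spectral statement and an a priori estimate, both proved in Section 4. Section 5 treats viscoelasticity, and the Appendix checks the algebraic identities.

## 2. Preliminaries and Main Results

### 2.1. The Viscous Shock Profiles

The part of $U$ orthogonal to $e_1$ keeps its direction. After a rotation, $U=(v,w,0,\dots,0)$ with $w\equiv0$ or $w>0$. Define
$$
\begin{gathered}
d:=|U|^2,\quad b:=d-s,\quad r:=-v,\quad y:=1-v,\quad \rho:=|r-k|,\quad \ell:=1-k-r,\\
f:=-v',\quad c:=-d',\quad \gamma:=\frac{1-d}{y},\quad f_0:=y(q+v+v^2)=y(k-r)\ell=q-sr+r^3 .
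\end{gathered}
$$
Equation (1.3) reads $v'=bv-q$, $w'=bw$. It gives
$$
f=f_0-vw^2=y(q+\gamma v),\qquad c=2vf-2bw^2=2y\big(\gamma(q+d)-q\big), \tag{2.1}
$$
$$
f'=(b+2d)f-2qw^2,\qquad c'=2(b+d)c-2qf, \tag{2.2}
$$
$$
\gamma'=\frac{c-\gamma f}{y}=(2-\gamma)(\gamma-q)-y\gamma^2. \tag{2.3}
$$
The symmetric matrix $A:=bI+2U\otimes U$ has the limiting eigenvalues $2+q$ and $q$ at $-\infty$, and $-\alpha$ and $-\beta$ at $+\infty$, where
$$
0<\alpha:=(1+k)(1-2k)<\beta:=1-k.
$$

**Lemma 2.1.** *Let $w>0$. Then $d<1$, $0<y<2-k$ and $q<\gamma<1+v$, and $b<0$ wherever $v\le0$. Exactly one of the following holds.*

- ***Case 1 (Monotone profile).*** *$f>0$ on $\mathbb R$. Then $r<k$. Moreover, $c>0$ where $v\ge0$, $d<k^2$ where $c<0$, and $\gamma>\frac12$ where $\gamma'\le0$.*
- ***Case 2 (Overshooting profile).*** *$f$ changes sign once, from positive to negative, at a point $x_1$. Then $r>k$ on $[x_1,\infty)$, and $c>0$ and $\gamma'>0$ on $\mathbb R$.*

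*As $x\to-\infty$, $w\asymp e^{qx}$ and $y\asymp w^2$. As $x\to+\infty$, $w\asymp e^{-\beta x}$ and $\rho=O(e^{-\alpha x})$.*

*Proof.* In the half-plane $w>0$, the sets $\{d\ge1\}$, $\{v\le k-1\}$, $\{v\le0\le b\}$ and $\{d<1,\gamma\le q\}$ are forward invariant. This follows from $d'=2(bd-qv)$, (2.1) and (2.3). None of them has $-ke_1$ in its closure, so $U$ avoids them. Also $\gamma=1+v-w^2/y$.

By (2.2), $f$ can cross zero only downward. It cannot be negative everywhere, since $v<1=v(-\infty)$. This gives the two cases. While $f>0$, the functions $c$ and $\gamma'$ can also cross zero only downward, by (2.2) and
$$
\gamma''=(2+q-2\gamma-2y\gamma)\gamma'-f\gamma^2 .
$$
In Case 1, the claims follow because $c=-2bw^2>0$ at $v=0$, while $d\to k^2$ and $\gamma\to1-k$ at $+\infty$. In Case 2, $v$ increases to $-k$ on $[x_1,\infty)$. There $c>0$ and $\gamma'>0$ by (2.1) and (2.3), so both are positive before $x_1$ as well.

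The decay rates follow from $w'=bw$, $w^2<2y$, and variation of constants in $y'=f_0-vw^2$. ∎

### 2.2. Main Results

From now on, $x$ in (1.1) denotes the moving coordinate $x-st$. Fix $\nu:=\frac12\min\{q,\alpha\}$.

**Theorem 2.1.** *Let $n\ge2$ and $0<k<\frac12$, and let $U$ be any solution of (1.3).*

*(i) The linearized operator $\phi\mapsto\phi''-(A\phi)'$ on $L^2$ has no eigenvalue $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$. The mass map $\widetilde U\mapsto\int(\widetilde U-U)\,dx$ is a diffeomorphism from a neighborhood of $U$ in $\mathcal U$ onto a neighborhood of $0$ in $\mathbb R^n$.*

*(ii) There is $\varepsilon_*>0$ with the following property. Suppose that $\phi_0:=u_0-U\in L^1$ and*
$$
E_0:=\|\phi_0\|_{H^1}+\Big\|\int_{-\infty}^x\phi_0\Big\|_{L^2(\mathbb R_-)}+\Big\|\int_x^{\infty}\phi_0\Big\|_{L^2(\mathbb R_+)}\le\varepsilon_* .
$$
*Let $U_*$ be the profile near $U$ with $\int(u_0-U_*)\,dx=0$. Then (1.1)–(1.2) has a unique global solution with $u-U_*\in C([0,\infty);H^1)$, and*
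$$
\sup_{t\ge0}\|u(t)-U_*\|_{H^1}\le CE_0,\qquad \lim_{t\to\infty}\|u(t)-U_*\|_{L^\infty}=0 .
$$

*(iii) If $\|\phi_0\|_{H^1_\nu}$ is small, then $\|u(t)-U_*\|_{H^1_\nu}$ decays exponentially.*

Our second result concerns the incompressible shear system of [2],
$$
\mathbf v_t-\mathbf u_x=0,\qquad \mathbf u_t-\big((1+|\mathbf v|^2)\mathbf v\big)_x=\mathbf u_{xx},\qquad \mathbf v,\mathbf u\in\mathbb R^2. \tag{2.4}
$$
For $n=2$, each $U\in\mathcal U$ and each $\varepsilon>0$ give an overcompressive traveling wave of (2.4):
$$
\mathbf v=\varepsilon U\big(\varepsilon^2(x-St)/S\big),\qquad \mathbf u=-S\mathbf v,\qquad S:=\sqrt{1+s\varepsilon^2}. \tag{2.5}
$$

**Theorem 2.2.** *For every $k\in(0,\frac12)$ and every $U\in\mathcal U$, there is $\varepsilon_0>0$ such that (2.5) satisfies the Evans condition for $0<\varepsilon<\varepsilon_0$. Consequently, if $(1+x^2)^{3/4}$ times the initial perturbation is small in $H^5$, then the solution of (2.4) is global and converges uniformly to a nearby traveling wave with the same end states.*

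**Remark 2.1.** Theorem 2.1 has no zero-mass condition. The perturbation changes both the position and the shape of the limiting profile. The constants $\varepsilon_*$ and $\varepsilon_0$ depend on $k$ and $U$.

## 3. Set-up of the Problem and Proof of Theorem 2.1

### 3.1. Reformulation of the Problem

For $\Phi:=\int_{-\infty}^x(u-U_*)$, equation (1.1) becomes
$$
\Phi_t=\mathcal L_*\Phi-\mathcal N,\qquad \mathcal L_*:=\partial_x^2-A_*\partial_x,\qquad \mathcal N:=2(U_*\cdot\Phi_x)\Phi_x+|\Phi_x|^2(U_*+\Phi_x), \tag{3.1}
$$
where $A_*$ is the matrix $A$ of the profile $U_*$. The central step is the following statement, which includes $\lambda=0$.

**Proposition 3.1.** *Let $U\in\mathcal U$ and $\operatorname{Re}\lambda\ge0$. If $\Phi\in H^2(\mathbb R;\mathbb C^n)$ solves*
$$
\lambda\Phi=\Phi''-A\Phi', \tag{3.2}
$$
*then $\Phi=0$.*

If $n=2$ and $w>0$, set
$$
z:=\Phi_1-\frac vw\Phi_2,\qquad G:=\Phi_1+\frac yw\Phi_2 ,
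$$
so that $\Phi=(G-z)U+ze_1$. As shown in the Appendix, (3.2) is equivalent to
$$
\lambda z=z''+(1+q-d)z'-2qG',\qquad \lambda G=G''-(1+q+d)G'+2yz'. \tag{3.3}
$$

### 3.2. Construction of the Weight Functions

Let $w>0$. For a solution $K$ of the Riccati equation
$$
K'=2\big(q-(1+q)K+yK^2\big), \tag{3.4}
$$
define
$$
\begin{gathered}
p:=1+q-2yK,\qquad \sigma:=p+d,\qquad m:=\frac{2q}{K}-1-q,\qquad \vartheta:=1-\frac{K(q+d)}q,\\
N:=q-(1-d)K,\qquad N_0:=q-(1-v^2)K=N-Kw^2 .
\end{gathered}
$$
The Appendix verifies that
$$
N'=2y(K-\gamma)N,\qquad N_0'=2(yK-1+v^2)N_0+2Kv^2w^2,\qquad K'=2\vartheta N-\frac{K^2c}{q}. \tag{3.5}
$$

**Lemma 3.1.** *Equation (3.4) has a solution on $\mathbb R$ with the following properties.*

1. *$\frac q{1+q}\le K\le k$ and $N\ge N_0>0$. Moreover, $K\le q$ where $v\ge0$.*
2. *$K'\le\frac12K^2$. Moreover, $K'>0$ where $f\ge0$, and $K'\ge2K^2rf/q$ where $f\le0$.*
3. *$N\to q$ as $x\to-\infty$. As $x\to+\infty$, $N\asymp e^{-(\alpha+\beta)x}$ and $|v+yK|+|K'|=O(e^{-\alpha x})$.*

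*Proof.* Since $0<y<2-k$, the interval $[\frac q{1+q},k]$ is forward invariant. A limit of solutions starting at $x=-j$ gives a solution on $\mathbb R$ with values in this interval. As $y(-\infty)=0$, we have $K(-\infty)=\frac q{1+q}$. Then $N_0(-\infty)=q$, and $N_0>0$ by (3.5). The identity $K'=2(K-1)(K-q)-2vK^2$ completes (1).

Put $D:=2qK'/K^2$. Then
$$
D=-m'=m^2-s^2-4qv,\qquad D'=4qf-2mD .
$$
Since $s^2+4qv>s^2-4q(1-k)=(1-3k+k^2)^2$, the function $m$ stays positive. Since $D(-\infty)=0$, we get $D>0$ as long as $f\ge0$.

Suppose that $D=q$ at some point, so that $m^2=s^2+4qv+q$ there. We claim that $m>2f$.

- If $v\le0$, then $f=q-bv\le q$ and $m>\sqrt q>2q$.
- If $0\le v\le\frac14$, then $f\le(1-v)(v+\frac12)^2\le\frac{27}{64}$ and $m^2\ge\frac{13}{16}$.
- If $v\ge\frac14$, then $f\le(1-v)(v+\frac12)^2\le\frac12$ and $m>1$.

Thus $D'<0$ whenever $D=q$, which proves $D\le q$. In Case 2, (2.2) and $m+b+d=2N/K$ give
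$$
(D-4rf)'=-2m(D-4rf)-16rfN/K+8qrw^2 .
$$
Hence $D\ge4rf$ on $[x_1,\infty)$, which completes (2).

Finally, (3.5) and $K<q/(1-v^2)$ give $\limsup_{x\to\infty}N'/N\le-\alpha-\beta$. Therefore $K=(q-N)/(1-d)=\frac k{1+k}+O(e^{-\alpha x})$, and (3) follows from (3.4) and (3.5). ∎

The first weight is $a:=w/N$. It satisfies
$$
a'=(p-d)a,\qquad (aK)'=(m-d)aK. \tag{3.6}
$$
The second weight is $ah$, where $h$ is a modification of $h_0:=N/(2y)$.

**The function $h$ for Case 1.** Let $v(x_0)=0$ and $\kappa:=\frac23kK(x_0)\le\frac q3$. Set
$$
h:=h_0+h_1,\qquad h_1:=\begin{cases}\kappa(v+q)/y,& v\ge0,\\[1mm] \frac23K\rho f_0,& v\le0.\end{cases} \tag{3.7}
$$

**The function $h$ for Case 2.** Set
$$
h:=\max\{h_0,h_1\},\qquad h_1:=\tfrac14K(r-k)_+^2. \tag{3.8}
$$

In both cases $h$ is positive and locally Lipschitz. By Lemmas 2.1 and 3.1,
$$
\begin{aligned}
&a=O(w),&& ah=O(w^{-1})&&\text{as }x\to-\infty,\\
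&a=O(e^{\alpha x}),&& ah=O(e^{-\alpha x})&&\text{as }x\to+\infty.
\end{aligned} \tag{3.9}
$$

### 3.3. Proof of Theorem 2.1

An $L^2$ eigenfunction with $\lambda\ne0$ and $\operatorname{Re}\lambda\ge0$ decays exponentially and has mean zero. Its antiderivative solves (3.2), so it vanishes by Proposition 3.1. The differential of the mass map sends a solution $\phi$ of $\phi'=A\phi$ to $\int\phi\,dx$. If this integral is zero, the antiderivative of $\phi$ lies in $H^2$ and solves (3.2) with $\lambda=0$. Hence $\phi=0$, and (i) follows from the inverse function theorem.

In (ii) we have $|\int\phi_0|\le CE_0$. So $U_*$ exists by (i), and $\Phi_0:=\Phi(0,\cdot)$ satisfies $\|\Phi_0\|_{H^2}\le CE_0$. The semilinear parabolic equation (3.1) is locally well posed in $H^2$, with an existence time depending only on $\|\Phi_0\|_{H^2}$. Define
$$
\mathcal E(T)^2:=\sup_{t\le T}\|\Phi(t)\|_{H^2}^2+\int_0^T\|\Phi_x\|_{H^2}^2\,dt .
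$$

**Proposition 3.2 (A priori estimates).** *There are $C_0,\nu_1>0$ such that, for all $U_*$ near $U$,*
$$
\|e^{t\mathcal L_*}\|_{H^i_\nu\to H^j_\nu}\le C_0t^{-(j-i)/2}e^{-\nu_1t},\qquad 0\le i\le j\le2, \tag{3.10}
$$
*and every solution of (3.1) with $\mathcal E(T)\le1$ satisfies*
$$
\mathcal E(T)\le C_0\big(\|\Phi_0\|_{H^2}+\mathcal E(T)^2\big). \tag{3.11}
$$

For small $E_0$, (3.11) and the continuity of $\mathcal E$ give $\mathcal E(T)\le2C_0\|\Phi_0\|_{H^2}$ on the whole interval of existence. The solution is therefore global. Both $\|\Phi_x\|^2$ and its time derivative are integrable on $\mathbb R_+$, so $\|\Phi_x\|\to0$. Now $\|\Phi_x\|_{L^\infty}^2\le2\|\Phi_x\|\|\Phi_{xx}\|$ proves (ii).

In (iii), $\Phi_0$ is small in $H^2_\nu$, and $\|\mathcal N\|_{H^1_\nu}\le C\|\Phi\|^2_{H^2_\nu}$ for small $\Phi$. Duhamel's formula and (3.10) give exponential decay. ∎

## 4. A Priori Estimates via the Weighted Energy Method

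Until the proof of Proposition 3.1, we take $n=2$ and $w>0$. For a positive function $h$, put
$$
g[h]:=-\frac{(ah)'}{ah},\qquad X:=c+2Kf,\qquad Q:=g[h]\big(2\sigma-g[h]\big)+2X-\frac{K'^2}{h}-4y^2h .
$$

**Lemma 4.1.** *Let $(z,G)$ solve (3.3). Set $Z:=z-KG$, $F:=Z'+K'G$ and*
$$
J:=\operatorname{Re}\big(aF\bar Z+ahG'\bar G\big)-\tfrac12\sigma ah|G|^2 .
$$
*Then, almost everywhere,*
$$
\begin{aligned}
J'={}&a\operatorname{Re}\lambda\,\big(|Z|^2+h|G|^2\big)+a\big|F-\tfrac12(K'+2yh)G\big|^2\\
&+ah\big|G'-\tfrac12g[h]G\big|^2+\tfrac14ahQ|G|^2.
\end{aligned} \tag{4.1}
$$

*Proof.* We have $F=z'-KG'$. By (3.4) and (3.6), the system (3.3) becomes
$$
\lambda aZ=(aF)',\qquad \lambda G=G''-\sigma G'+2yF .
$$
With $g=g[h]$, it follows that
$$
\begin{aligned}
J'/a={}&\operatorname{Re}\lambda\,(|Z|^2+h|G|^2)+|F|^2-(K'+2yh)\operatorname{Re}F\bar G\\
&+h|G'|^2-gh\operatorname{Re}G'\bar G+\tfrac12h(g\sigma-\sigma')|G|^2 .
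\end{aligned}
$$
Completing the two squares and using $-\sigma'=X+2yK'$ gives (4.1). ∎

**Proposition 4.1.** *With $h$ given by (3.7) or (3.8), $Q\ge0$ almost everywhere.*

We first collect the formulas common to both cases. Since $ah_0=w/(2y)$, (2.1) and (2.3) yield
$$
g[h_0]=\gamma,\qquad 4y^2h_0=2yN,\qquad \sigma=\gamma+\frac{\gamma'+2N}{\gamma}. \tag{4.2}
$$
Next, we have $m=s-2r^2+2N_0/K$ and $r'=f_0+rw^2$. So if $h_1=K\varphi(r)$, then (3.6) gives
$$
g[h_1]h_1=K\big((3r^2-s)\varphi-f_0\varphi_r\big)-2N_0\varphi+Kw^2(\varphi-r\varphi_r). \tag{4.3}
$$
Note that $3r^2-s=\partial_rf_0$. Finally, suppose that $c\ge0$ and $K'\ge0$. Then $K'\le2\vartheta N$ by (3.5), and $\vartheta\le1-K/\gamma$ by (2.1). Together with $K'\le\frac12K^2$, this shows
$$
0\le K'\le2\vartheta N,\qquad \frac{K'^2}{h_0}\le2y\vartheta K^2\le\frac8{27}y\gamma^2\qquad\text{if }c\ge0,\ K'\ge0. \tag{4.4}
$$

### 4.1. Estimate of $Q$ in Case 1

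Here $f>0$ and $K'>0$. Put $E:=K^2\max\{-c,0\}/q$. If $g[h]h=g_0h_0+g_1h_1$, then $g[h]^2h\le g_0^2h_0+g_1^2h_1$. Hence $hQ\ge h_0Q_0+h_1Q_1$, where
$$
\begin{aligned}
Q_0&:=g_0(2\sigma-g_0)+2X-2yN-8y^2h_1-(K'^2-E^2)/h_0,\\
Q_1&:=g_1(2\sigma-g_1)+2X-4y^2h_1-E^2/h_1 .
\end{aligned}
$$
We shall choose $g_0$ and $g_1$ so that both are nonnegative.

**Lemma 4.2.** *In Case 1, $Q\ge0$ where $v>0$.*

*Proof.* Here $c>0$, $E=0$, $X>0$, $y<1$ and $\frac45q\le K\le q$. Take $g_0=\gamma$ and $g_1=g[h_1]$. Since $\gamma>q$ and $q+d\ge v(q+v)$,
$$
g_1=d-p+\frac f{v+q}+\frac fy=2yK-q+\gamma v+q\,\frac{q+d}{q+v}\ge\tfrac35qy+qv\ge\tfrac35q .
$$
From $f\le f_0\le v+q$ and $p\ge s+2qv$, we get
$$
2\sigma-g_1=3p+d-\frac f{v+q}-\frac fy\ge2-4q-(1-6q)v\ge1 .
$$
As $4y^2h_1\le\kappa(1+q)^2\le\frac{25}{48}q$, it follows that $Q_1\ge0$.

We next claim that $\gamma'\ge-\frac9{32}\gamma^2$. If $\gamma'<0$, then $\frac12<\gamma<1+v$. For fixed $y$, the quotient $\gamma'/\gamma^2=(2/\gamma-1)(1-q/\gamma)-y$ decreases in $\gamma\ge\frac12$. Therefore
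$$
-\frac{\gamma'}{\gamma^2}\le\frac{f_0}{(1+v)^2}\le\frac{(1-v)(1+2v)}4\cdot\frac{1+2v}{(1+v)^2}\le\frac9{32}.
$$
Now use (4.2), (4.4), $N\ge q(1-y\gamma)$ and $(4-2y)y\le2$:
$$
\begin{aligned}
Q_0&\ge(4-2y)N+\tfrac7{16}\gamma^2-2yK^2-8\kappa y(v+q)\\
&\ge(4-2y)q+\big(\tfrac7{16}\gamma^2-2q\gamma\big)-\tfrac12qy-\tfrac83qy\big(\tfrac54-y\big)\\
&\ge q\big(\tfrac{24}7-\tfrac{35}6y+\tfrac83y^2\big)\ge\tfrac{11}{42}q .
\end{aligned}
$$
Here $\frac7{16}\gamma^2-2q\gamma\ge-\frac{16}7q^2\ge-\frac47q$, and the last polynomial decreases on $[0,1]$. ∎

**Lemma 4.3.** *In Case 1, $Q\ge0$ where $v<0$.*

*Proof.* Here $0<r<k$ and $y=1+r$. With $\tau:=\frac12-r$, we have
$$
\rho\le2k\tau\le\tau,\qquad 0<f_0\le4qy\tau^2\le y\tau^2,\qquad y^2\tau\le\tfrac12 . \tag{4.5}
$$
By (2.1), $c=-2rf_0+2w^2(s-d-r^2)$. If $c<0$, then $d+r^2<2k^2<s$. So in all cases
$$
c\ge-2rf_0,\qquad X\ge2(K-r)f_0,\qquad E\le2K^2rf_0/q. \tag{4.6}
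$$
Apply (4.3) with $\varphi=\frac23\rho f_0$. Its first term equals $\frac23Kf_0^2$, so we may take
$$
g_1=\frac{f_0}\rho=y\ell,\qquad g_0=\gamma-\delta,\qquad \delta:=\frac{2y}N\big(2N_0\varphi-Kw^2(\varphi-r\varphi_r)\big).
$$

*Step 1: the sign of $Q_1$.* We have $K<q/(1-r^2)$ and $(r+\frac12)(1-r)\ge2q$. Hence
$$
\sigma\ge1+q+r^2-\frac{2q}{1-r}\ge1-q-\frac r2,\qquad \frac{6K^3}{q^2}\le\frac{32}9<4. \tag{4.7}
$$
By (4.5)–(4.7),
$$
\begin{aligned}
Q_1/g_1&\ge2\sigma-y\ell+4(K-r)\rho-\tfrac83Ky^2\rho^2-6K^3r^2/q^2\\
&\ge2-2q-r-y\ell-4rk=\ell+(k-r)(2k-r)>0 .
\end{aligned}
$$

*Step 2: bounds for $\delta$.* We show that
$$
-\tfrac{25}{36}q\le\delta\le\tfrac23\tau\gamma . \tag{4.8}
$$
We have $\varphi-r\varphi_r=\frac23\big(kf_0+r\rho(s-3r^2)\big)\ge\varphi$. Also $N/K\le q+d<1$, and $1-\frac32w^2\le1-\frac{w^2}{1-r^2}=\frac\gamma{1-r}$. Thus
$$
\delta\le4y\varphi\Big(1-\frac{3Kw^2}{2N}\Big)\le\frac{4y\varphi\gamma}{1-r}\le\frac83\,\frac{y^2\tau^3}{1-r}\,\gamma\le\frac23\tau\gamma .
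$$
For the lower bound, note that
$$
(1-k)\big(\tfrac32-6r^2\big)-(s-3r^2)=(1-2k)\big(\tfrac{1+k}2-3r^2\big)\ge0 .
$$
With (4.5), this gives $\rho(s-3r^2)\le6q\tau^2(1+2r)$. Therefore
$$
\begin{aligned}
-\delta&\le2y(\varphi-r\varphi_r)\le\tfrac83qy\tau^2(1+4r+6r^2)\\
&=\tfrac23q\big(1+r-6r^2-r^3(14-16r-24r^2)\big)\le\tfrac23q\cdot\tfrac{25}{24},
\end{aligned}
$$
which proves (4.8). By (4.8) and (4.5),
$$
g_0/\gamma\ge1-\tfrac23\tau\ge y/2,\qquad 2X-8y^2h_1\ge2c. \tag{4.9}
$$

*Step 3: the sign of $Q_0$ when $\gamma\le\frac12$.* By Lemma 2.1, $\gamma'>0$. Then $c>0$ by (2.3), so $E=0$. By (4.2),
$$
g_0(2\sigma-g_0)=\gamma^2-\delta^2+\frac{g_0}\gamma(2\gamma'+4N).
$$
Since $|\delta|\le\frac{25}{36}\gamma$ and $y\le\frac32$, (4.4) and (4.9) give
$$
Q_0\ge\big(1-(\tfrac{25}{36})^2-\tfrac49\big)\gamma^2>0.
$$

*Step 4: the sign of $Q_0$ when $\frac12<\gamma<1-r$.* Write $\sigma=\sigma_0(\gamma)+2N/\gamma$, where $\sigma_0(\gamma):=2+q-y\gamma-2q/\gamma$ is concave in $\gamma$. We have $2\sigma_0\ge1+\tau$ at $\gamma=\frac12$, and also at $\gamma=1-r$ by (4.7). So this holds in between. By (4.8), $0.32\le g_0\le0.68+\tau$. Hence (4.9) gives
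$$
g_0(2\sigma-g_0)-2yN\ge g_0(1+\tau-g_0)\ge0.32\,(0.68+\tau). \tag{4.10}
$$
Next, $\vartheta K^2\le K^2-(1+4r^2)K^3$. The right side increases for $K\le\frac2{3(1+4r^2)}$, and $K\le\frac1{4(1-r^2)}\le\frac2{3(1+4r^2)}$. Thus
$$
\vartheta K^2\le\frac{3-8r^2}{64(1-r^2)^3}\le\frac1{20},
$$
where the last step uses $(1-r^2)^3\ge1-3r^2+\frac{11}4r^4$. By (3.5), $K'-E\le2\vartheta N$. By (4.5) and (4.6), $0<K'+E\le\frac12K^2(1+16ry\tau^2)$. Therefore
$$
\frac{K'^2-E^2}{h_0}-2c\le\frac3{20}(1+16ry\tau^2)+4ry\tau^2\le0.175+0.4\tau,
$$
because $r\tau\le\frac1{16}$ and $y\tau\le\tau+\frac1{16}$. With (4.9) and (4.10), we obtain $Q_0\ge0.0426-0.08\tau>0$. ∎

### 4.2. Estimate of $Q$ in Case 2

Here $c>0$ and $\gamma'>0$. Where $f<0$, (2.1) gives $X\ge2(r-K)|f|\ge2\rho|f|$. Hence $X\ge0$ everywhere. For $r>k$ we shall use
$$
1-r=k+\ell,\qquad r(1-r)=q+\rho\ell,\qquad yK\le\frac q{1-r}\le r. \tag{4.11}
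$$
If $K'<0$, then $f<0$ and $r>k$, so $f=-\theta y\rho\ell$ for some $\theta\in(0,1]$. Lemma 3.1 and (4.11) then give
$$
\frac{K'^2}{h_1}\le16K\Big(\frac{yK}q\Big)^2\theta^2r^2\ell^2\le\frac{16k\theta^2r^2\ell^2}{(k+\ell)^2}\le4\theta^2r^2\ell\qquad\text{if }K'<0. \tag{4.12}
$$

**Lemma 4.4.** *In Case 2, $Q\ge0$ almost everywhere on $\{h_0\ge h_1\}$.*

*Proof.* Almost everywhere on this set $g[h]=\gamma$. Since $y<2$, (4.2) gives
$$
Q\ge\gamma^2+2\gamma'-K'^2/h_0 .
$$
If $K'\ge0$, this is positive by (4.4). If $K'<0$, then (2.1) and (4.11) give $\gamma r=q+\theta\rho\ell\ge\theta r(1-r)$. Moreover, $y\gamma'\ge(2r+\gamma)|f|\ge\theta y|f|$. Consequently,
$$
\gamma^2+2\gamma'\ge\theta^2\big((k+\ell)^2+2y\rho\ell\big)\ge\theta^2\ell(4k+2y\rho)\ge4\theta^2r^2\ell ,
$$
since $y\ge2r$ and $k+\rho=r<1$. Now apply (4.12). ∎

**Lemma 4.5.** *In Case 2, $Q\ge0$ on $\{h_1>h_0\}$.*

*Proof.* Here $r>k$ and $N<2yh_1=\frac12yK\rho^2$. Put $g_*:=y\rho+(1+k)\ell$. By (4.3) with $\varphi=\rho^2/4$ and the definition of $\sigma$,
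$$
g:=g[h_1]=g_*-\frac{2N_0}K-\frac{r+k}\rho w^2,\qquad \sigma=g_*+2y(k-K)+w^2 .
$$
Thus $0\le g_*-g\le2rN/(K\rho)\le ry\rho$ and $g_*\le\sigma$. The function $g(2\sigma-g)$ increases for $g\le\sigma$, and $g_*-ry\rho\ge\ell$. Hence
$$
g(2\sigma-g)\ge g_*^2-r^2y^2\rho^2+4y\ell(k-K). \tag{4.13}
$$

Suppose first that $K'\ge0$. Then $0\le K'\le4y\vartheta h_1$ by (4.4). We also have $K=q(1-\vartheta)/(q+d)$ and $(1-\vartheta)(1+4\vartheta^2)=1-\vartheta(1-2\vartheta)^2\le1$. Since $q+r^2<1$,
$$
\frac{K'^2}{h_1}+4y^2h_1\le K(1+4\vartheta^2)y^2\rho^2\le\frac q{q+r^2}y^2\rho^2\le(1-r^2)y^2\rho^2 .
$$
As $g_*\ge y\rho$, (4.13) gives $Q\ge0$.

Suppose now that $K'<0$. Since $2r(1-r)\ge2q\ge K$, we have $1-r^2-K\ge(1-r)^2$. Therefore
$$
\begin{aligned}
g_*^2-(r^2+K)y^2\rho^2&\ge(1-r)^2y^2\rho^2+2(1+k)y\rho\ell+(1+k)^2\ell^2\\
&\ge2(2-r)(1+k)y\rho\ell\ge(4-2\rho)y\rho\ell .
\end{aligned}
$$
Combining this with (4.12), (4.13) and $2X\ge4\theta y\rho^2\ell$, we find
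$$
Q\ge4\theta^2\ell\big(y\rho+y(k-K)-r^2\big)=4\theta^2\ell(r-yK).
$$
This is nonnegative by (4.11). ∎

Lemmas 4.2–4.5 prove Proposition 4.1.

### 4.3. Proof of Proposition 3.1

For a limiting eigenvalue $B$ of $A$, the spatial exponents of (3.2) are $\frac12\big(B\pm\sqrt{B^2+4\lambda}\big)$, and $\operatorname{Re}\sqrt{B^2+4\lambda}\ge|B|$. The coefficients converge exponentially. By Levinson's theorem, a square-integrable mode therefore decays at least like $e^{-|Bx|}$.

The components $\Phi_j$ with $j\ge3$, and all components if $w\equiv0$, solve scalar equations $\lambda\Phi_j=\Phi_j''-A_{jj}\Phi_j'$ with $A_{jj}(-\infty)>0>A_{jj}(+\infty)$. Multiply by $e^{-\int_0^xA_{jj}}\bar\Phi_j$ and integrate. The boundary terms vanish, and
$$
\int e^{-\int_0^xA_{jj}}\big(\lambda|\Phi_j|^2+|\Phi_j'|^2\big)dx=0.
$$
So $\Phi_j=0$. It remains to treat $n=2$ and $w>0$, where the off-diagonal entry of $A$ is $2vw$.

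As $x\to-\infty$, we have $(\Phi,\Phi')=O(w)$. The equation for $\Phi_1$ then has a source of size $O(w^2)$. Since $2q<2+q$, it follows that $(\Phi_1,\Phi_1')=O(w^2)$. Thus $G,G'=O(w^2)$, while $Z$ and $F$ are bounded.

As $x\to+\infty$, we have $(\Phi,\Phi')=O(e^{-\alpha x})$. The equation for $\Phi_2$ has a source of size $O(we^{-\alpha x})$, so $(\Phi_2,\Phi_2')=O(w)$. Thus $G$ and $G'$ are bounded. From
$$
Z=(1-K)\Phi_1-(v+yK)\Phi_2/w
$$
and Lemma 3.1(3), we get $Z,F=O(e^{-\alpha x})$.

By (3.9), both $J$ and $ah|G|^2$ tend to zero at $\pm\infty$. By Proposition 4.1, every term on the right of (4.1) is nonnegative, so every term vanishes. In particular $G'=\frac12g[h]G$, which means that $ah|G|^2$ is constant. Hence $G=0$. Then $Z'=F=0$, so $Z=0$ and $\Phi=0$. ∎

### 4.4. Proof of Proposition 3.2

As in Sattinger [17], we use exponential weights. The operator $\partial_x^2-A\partial_x$ is sectorial on $L^2_\nu$. Its essential spectrum lies in $\operatorname{Re}\lambda\le\nu^2-\nu\min\{q,\alpha\}<0$. By Proposition 3.1, its whole spectrum lies in $\operatorname{Re}\lambda\le-2\nu_1$ for some $\nu_1>0$. The resolvent bounds persist under the small perturbation $(A-A_*)\partial_x$, and (3.10) follows.

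Put $\chi:=\operatorname{sech}(\nu x)$, and choose $M$ with $\frac12|A_*'|\le(M-1)\chi^2$. Write $\Phi=\Psi+R$, where
$$
\Psi_t=\mathcal L_*\Psi-M\chi^2\Psi-\mathcal N,\quad\Psi(0)=\Phi_0,\qquad R_t=\mathcal L_*R+M\chi^2\Psi,\quad R(0)=0 .
$$
Since $A_*$ is symmetric, testing the first equation with $\Psi$ and with $-\Psi_{xx}$ gives
$$
\tfrac12\tfrac d{dt}\|\Psi\|^2+\|\Psi_x\|^2+\|\chi\Psi\|^2\le\|\mathcal N\|_{L^1}\|\Psi\|_{L^\infty},
$$
$$
\tfrac d{dt}\|\Psi_x\|^2\le C\big(\|\Psi_x\|^2+\|\chi\Psi\|^2+\|\mathcal N\|^2\big).
$$
The norms of $\mathcal N$ in $L^1(0,T;L^1)$ and in $L^2(0,T;H^1)$ are at most $C\mathcal E(T)^2$. Hence
$$
\sup_{t\le T}\|\Psi\|_{H^1}^2+\int_0^T\big(\|\Psi_x\|^2+\|\chi\Psi\|^2\big)dt\le C\big(\|\Phi_0\|_{H^1}^2+\mathcal E(T)^4\big).
$$
As $\|\chi^2\Psi\|_{L^2_\nu}=\|\chi\Psi\|$, (3.10) and Young's convolution inequality give
$$
\sup_{t\le T}\|R\|^2+\int_0^T\|R_x\|^2dt\le C\int_0^T\|\chi\Psi\|^2dt .
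$$
This bounds $\sup\|\Phi\|^2+\int_0^T\|\Phi_x\|^2dt$. Finally, testing $\partial_x^{j}$ of (3.1) with $\partial_x^j\Phi$ yields, for $j=1,2$,
$$
\tfrac d{dt}\|\partial_x^j\Phi\|^2+\|\partial_x^{j+1}\Phi\|^2\le C\big(\|\Phi_x\|_{H^{j-1}}^2+\|\mathcal N\|_{H^{j-1}}^2\big).
$$
Integrating these two inequalities in turn proves (3.11). ∎

## 5. Weak Viscoelastic Shocks and Proof of Theorem 2.2

The end states of (2.5) are strictly hyperbolic and noncharacteristic, and $S\ne0$. So the hyperbolic–parabolic stability theory applies [2, Section 4]. In this theory, the Evans condition implies the nonlinear stability stated in Theorem 2.2 [16]. It is equivalent to the following three conditions [11]:

1. The profile is a transversal connection of its ODE.
2. The masses of the infinitesimal deformations of the profile, together with the outgoing eigenvectors of the end states, span $\mathbb R^4$.
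3. The linearized operator has no eigenvalue $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$.

Condition 1 holds for any orbit from a source to a sink. By Theorem 2.1(i), the masses fill the plane $\{(\mathbf z,-S\mathbf z):\mathbf z\in\mathbb R^2\}$. The two outgoing eigenvectors have the form $(e_j,c_je_j)$ with $c_j>0$. So condition 2 holds.

For condition 3, an eigenfunction decays exponentially and has mean zero. Let $\Phi$ be the antiderivative of its strain component. Rescale $x$ as in (2.5), and put
$$
\Lambda:=2S^2\lambda/\varepsilon^4,\qquad \eta:=\varepsilon^2/(4S^2),\qquad\omega:=\eta\Lambda.
$$
Eliminating the velocity gives
$$
P(\partial_x)\Phi=(A\Phi')',\qquad P(\xi):=\xi^3-2\omega\xi^2-\Lambda\xi+\omega\Lambda . \tag{5.1}
$$
With $\zeta:=2\omega-\xi$, the characteristic equation $P(\xi)=B\xi^2$ reads
$$
\zeta^2=\xi^2\big(1+4\eta(\zeta+B)\big). \tag{5.2}
$$
Let $B$ be a limiting eigenvalue of $A$, and let $\operatorname{Re}\Lambda\ge0$, $\Lambda\ne0$. Then (5.2) has no imaginary root $\xi$. For large real $\Lambda$ its roots are asymptotic to $2\omega$ and $\pm\sqrt{\Lambda/2}$. Hence exactly one root has negative real part.

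**Large frequencies.** We claim that, for small $\eta$ and large $|\Lambda|$ with $\operatorname{Re}\Lambda\ge0$,
$$
|P(\xi)|>2\|A\|_{L^\infty}|\xi|^2\qquad\text{on }\operatorname{Re}\xi=-1. \tag{5.3}
$$
Otherwise (5.2) holds along a sequence with $\eta\to0$, $|\Lambda|\to\infty$, $\operatorname{Re}\xi=-1$, $\operatorname{Re}\zeta\ge1$ and bounded $B\in\mathbb C$. Note that $\operatorname{Re}(\eta\xi)\to0$.

If $\eta\zeta\to\infty$, then $(\eta\xi)^2\sim\eta\zeta/4$, which is incompatible with $\operatorname{Re}\zeta>0$. If $\eta\zeta\to\zeta_0\ne0$, then $\zeta_0^2/(1+4\zeta_0)$ is negative, which forces $\operatorname{Re}\zeta_0<0$. So $\eta\zeta\to0$, and
$$
\pm\xi=\zeta-2\eta\zeta(\zeta+B)(1+o(1)).
$$
The real part of the right side is $(1+o(1))(\operatorname{Re}\zeta+2\eta|\zeta|^2)$. Hence the sign is minus and $\operatorname{Re}\zeta\to1$. Then
$$
\Lambda=\frac{\zeta+\xi}{2\eta}=\zeta(\zeta+B)(1+o(1)).
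$$
Since $|\Lambda|\to\infty$, this gives $\operatorname{Re}\Lambda<0$, a contradiction. This proves (5.3).

By (5.3) and continuity in $\Lambda$, the stable roots have real part less than $-1$. So $e^x\Phi\in H^3$. Plancherel's theorem, (5.1) and (5.3) give $\|e^x\Phi'\|\le\frac12\|e^x\Phi'\|$, and $\Phi=0$.

**Bounded frequencies.** If condition 3 fails for arbitrarily small $\varepsilon$, there are eigenfunctions $\Phi^j$ with $\eta_j\to0$ and $\Lambda_j\to\Lambda$. Normalize them by $|(\Phi^j,\Phi^{j\prime},\Phi^{j\prime\prime})(0)|=1$. The roots of (5.2) tend to $0$ and $\frac12\big(B\pm\sqrt{B^2+4\Lambda}\big)$.

We apply the conjugation lemma (see [2, Section 4.1]). On each half-line, it reduces (5.1) to its constant-coefficient limit by a change of variables $I+O(e^{-\nu|x|})$ that is uniformly invertible in $j$. On $x\ge0$, this gives $|\Phi^j|\le Ce^{-\nu x}$. On $x\le0$, each component of $\Phi^j$ has the form
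$$
C_1^je^{\xi_1^jx}+C_2^je^{\xi_2^jx}+O(e^{\nu x}),\qquad \operatorname{Re}\xi_1^j\ge\nu,\quad\operatorname{Re}\xi_2^j>0,\quad\xi_2^j\to0,
$$
with bounded coefficients.

Integrating (5.1) over $\mathbb R$ shows that $\int\Phi^j\,dx=0$. Hence $C_2^j/\xi_2^j$ is bounded, and $C_2^j\to0$. A subsequence therefore converges to a nonzero, exponentially decaying solution of $(\Phi''-A\Phi'-\Lambda\Phi)'=0$. This solution satisfies (3.2) with $\lambda=\Lambda$, contrary to Proposition 3.1. ∎

## 6. Appendix

**A.1. Proof of (3.3).** Write $\Phi=YU+ze_1$ with $Y=G-z$. We have
$$
U'=bU-qe_1,\qquad U''=AU',\qquad AU=(b+2d)U,\qquad Ae_1=be_1+2vU.
$$
Comparing the coefficients of $U$ and $e_1$ in (3.2) gives
$$
\lambda Y=Y''-(d+s)Y'-2vz',\qquad \lambda z=z''-bz'-2qY' .
$$
The second equation and the sum of the two are (3.3).

**A.2. Proof of (3.5).** By (2.1), $c=2\big((1-d)(q+d)-qy\big)$. With (3.4), this yields
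$$
N'=-cK-(1-d)K'=2\big(yK-(1-d)\big)\big(q-(1-d)K\big),
$$
$$
2\vartheta N=2q-2(1+q)K+\frac{2K^2}q(1-d)(q+d)=K'+\frac{K^2c}q .
$$
For $N_0'=-2vfK-(1-v^2)K'$, repeat the first computation with $d$ replaced by $v^2$ and $c$ by $2vf_0$. The remaining term is $-2v(f-f_0)K=2Kv^2w^2$.
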